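\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Mp}{Mp}
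\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Ell}{\mathrm{Ell}}\newcommand{\Par}{\mathrm{Par}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Simple lattices over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the dimension of the space of Hilbert cusp forms for a Weil representation in all integral and half-integral weights $\geq 3/2$. The error term saves a power of the level and of the discriminant of the field, uniformly in the degree. It follows that all totally real fields together carry only finitely many simple lattices. We also show, with no bound on the number of generators, that a non-zero space of such cusp forms always has the expected order of magnitude. Over $\Q$ we determine the exact ranges of weights in which there are only finitely many simple finite quadratic modules. In particular, finiteness fails in weight $1$.
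\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be an even lattice of signature $(2,n)$ with discriminant module $A=L'/L$. The obstructions to realizing Heegner divisors by Borcherds products lie in the space $S_{k,A}$ of cusp forms of weight $k=1+n/2$ for the Weil representation of $A$, see \cite{Bo}. If this space vanishes, $L$ is called \emph{simple}.

Freitag conjectured that the simple lattices are finite in number. After a partial result of Bundschuh \cite{Bu} and dimension estimates of Bruinier \cite{Br1}, this was proved by Bruinier, Ehlen and Freitag \cite{BEF}, who also computed the list. Their main theorem says that a finite quadratic module $A$ of level $N_A$ satisfies
\begin{equation}\label{eq:bef}
\dim S_{k,A}-\dim M_{2-k,A(-1)}=|A/\{\pm1\}|\Big(\frac{k-1}{12}+O_\eps\big(N_A^{\eps-1/2}\big)\Big)
\end{equation}
if $k\geq 3/2$ and $2k\equiv-\sig(A)\pmod 4$. In these weights, therefore, only finitely many $A$ with a bounded number of generators have $S_{k,A}=0$. They show that the last hypothesis cannot be dropped, and they ask about weight $1$ \cite[Remark 4.8]{BEF}.

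Bruinier \cite{Br2} extended the Borcherds lift to lattices of signature
\begin{equation}\label{eq:sig}
((2,n),(0,n+2),\dots,(0,n+2))
\end{equation}
over a totally real field. The obstructions are then Hilbert cusp forms of parallel weight $1+n/2$, and we again call a lattice simple if there are none. The main purpose of this paper is to prove the estimate \eqref{eq:bef}, and Freitag's conjecture, for all totally real fields simultaneously.

Let $F$ be totally real of degree $d$ and discriminant $D$, and put
\[
V_F=4^{-d}|\zeta_F(-1)|=(8\pi^2)^{-d}D^{3/2}\zeta_F(2).
\]
Let $A$ be the discriminant module of an even lattice $L$ over $F$ of any rank and signature, and let $N$ be the norm of its annihilator. (For $F=\Q$ the level is $N$ or $2N$.) Let $k=(k_v)$ be a weight, indexed by the real places, with $2k_v\equiv\operatorname{rank}L\pmod 2$. Modular forms of weight $k$ take values in the even functions on $A$ if $2\sum k_v\equiv-\sig(A)\pmod 4$, and in the odd functions otherwise. We call this space of functions $W$ and write $w$ for its dimension.

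\begin{theorem}\label{thm:main}
Suppose that all $k_v\geq 3/2$, and define $R_{k,A}$ by
\[
\dim S_{k,A}=V_F\Big(2w\prod_v(2k_v-2)+|A|\,R_{k,A}\Big).
\]
There are an absolute constant $C$ and, for every $\eps>0$, a constant $C_\eps$ depending only on $\eps$, such that
\[
|R_{k,A}|\leq C\,D^{-1/40}\qquad\text{and}\qquad |R_{k,A}|\leq C_\eps^{\,d}\,(DN)^{\eps-1/2}.
\]
\end{theorem}

For $F=\Q$ this is \eqref{eq:bef} without the term $M_{2-k,A(-1)}$ and without the congruence modulo $4$. The exponent $-1/2$ of $N$ is best possible (Remark \ref{rem:sharp}). Since the first bound is uniform in the degree, we obtain the following.

\begin{theorem}\label{thm:lat}
Up to isomorphism there are only finitely many pairs $(F,L)$, where $F$ is a totally real field and $L$ is a simple even lattice over $F$ of signature \eqref{eq:sig} for some $n\geq1$.
\end{theorem}

Next we remove the bound on the number of generators.

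\begin{theorem}\label{thm:gap}
There is an absolute constant $c_0>0$ such that, in the situation of Theorem \ref{thm:main},
\[
S_{k,A}=0\qquad\text{or}\qquad \dim S_{k,A}\geq c_0|A|V_F\prod_v(2k_v-2).
\]
In particular, each positive integer occurs as $\dim S_{k,A}$ for only finitely many $(F,k,A)$.
\end{theorem}

We call $A$ \emph{$k$-simple} if $S_{k,A}=0$ although $w>0$. The next result answers the finiteness question in weight $1$. It also shows that Theorem \ref{thm:main} does not extend to that weight.

\begin{theorem}\label{thm:Q}
Let $F=\Q$ and $k\geq1$.
\begin{enumerate}
\item The $k$-simple modules with at most $r$ generators are finite in number for every $r$ if and only if $k\geq3/2$. In fact $(\Z/3^n\Z,\,x^2/3^n)$ is $1$-simple for all $n\geq1$.
\item The number of all $k$-simple modules is finite if and only if $k\geq 9/2$.
\end{enumerate}
\end{theorem}

Dimension formulas for Hilbert cusp forms of even weight go back to Shimizu \cite{Sh}; see \cite{Fr} for weight $2$. Weinstein \cite{We} counts forms of integral weight on $\GL_2$ with prescribed local types over a fixed field, and Matz \cite{Ma} proves limit multiplicities for $\SL_2(\cO_F)$ over fields of fixed signature. We need half-integral weights down to $3/2$ and fields of unbounded degree.

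In Section \ref{s:3} we derive a formula of Shimizu's type for an alternating sum of dimensions. The method is the known one of pseudo-coefficients and $L^2$-indices, compare \cite{CD,Mu}. In Section \ref{s:4} we bound its terms. The two delicate ones are the contribution of the cusps and, in weight $3/2$, that of the unary theta series. Both involve the class number of $F$. As in \cite{BP}, we control it by lower bounds for regulators and discriminants, and as in \cite{TV} we keep the small primes in the explicit formula. Sections \ref{s:5} and \ref{s:6} contain the proofs of the last three theorems. We do not compute the list in Theorem \ref{thm:lat}, and we do not claim that the exponent $1/40$ is optimal.

\section{Finite quadratic modules}

We write $\cO$, $\fd$ and $h$ for the ring of integers, the different and the class number of $F$. The norm of a prime $\fp$ is denoted by $q$. By Minkowski's bound, $D\geq2^d$ if $d\geq2$. Let $\psi$ be the standard additive character of the adeles of $F$, and let $e(x)=e^{2\pi ix}$.

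An \emph{even lattice} is an $\cO$-lattice $L$ with a non-degenerate quadratic form $Q\colon L\to\fd^{-1}$. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $L'=\{x:(x,L)\subset\fd^{-1}\}$. By a finite quadratic module we always mean $A=L'/L$ with the induced form $Q\colon A\to F/\fd^{-1}$. Over $\Q$ this is no restriction \cite{Ni}. The signature of $\tr Q$ on $L$ modulo $8$ is denoted by $\sig(A)$.

Let $\fn$ be the annihilator of $A$, so that $N=\Nm\fn$. From $2Q(\mu)=(\mu,\mu)$ we get $2\fn\,Q(A)=0$. Since $A$ has a direct summand $\cO/\fn$, the $\fb$-torsion of $A$ satisfies
\begin{equation}\label{eq:tors}
|A[\fb]|\leq |A|\,\Nm(\fb+\fn)/N
\end{equation}
for every ideal $\fb$.

\subsection{Gauss sums and divisor sums}
Let $\tau$ count the divisors of an ideal, and put
\[
\vartheta=\min\{1,\;4^d\tau(2\fn)^2N^{-1/2}\}.
\]
At most $d$ primes lie over each rational prime. So the usual proof of the divisor bound gives
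\begin{equation}\label{eq:theta}
N^{-1/2}\leq\vartheta\leq C_\eps^dN^{\eps-1/2}.
\end{equation}
For $j\geq0$, let $r_{\fp,j}$ be the maximum of $|\{\mu\in A_\fp:Q(\mu)=m\}|$ over all $m\in F_\fp/\fd_\fp^{-1}$ with annihilator $\fp^j$.

\begin{lemma}\label{lem:div}
For $s>1$ we have
\[
\sum_{\fb}\frac{\sqrt{|A|\,|A[\fb]|}}{\Nm\fb^{s}}\leq\vartheta|A|\zeta_F(s),
\qquad\qquad \prod_\fp\sum_{j\geq0}r_{\fp,j}\leq\vartheta|A|.
\]
\end{lemma}

\begin{proof}
Both bounds are clear with $1$ in place of $\vartheta$, the second because the fibres of $Q$ are disjoint. By \eqref{eq:tors}, the ideals $\fb$ with $\fb+\fn=\fc$ contribute at most
\[
|A|(\Nm\fc/N)^{1/2}\Nm\fc^{-s}\zeta_F(s)\leq|A|N^{-1/2}\zeta_F(s)
\]
to the first sum. Summing over $\fc\mid\fn$ proves the first bound.

Let $\fp^n$ exactly divide $\fn$. For $b\in\cO_\fp$, the Gauss sum $\sum_{\mu\in A_\fp}\psi(bQ(\mu))$ has absolute value at most $\sqrt{|A_\fp||A_\fp[b]|}$, as one sees by squaring. Orthogonality of characters gives
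\[
r_{\fp,j}\leq\int_{\cO_\fp}\sqrt{|A_\fp||A_\fp[b]|}\,db\leq|A_\fp|\sum_{i=0}^nq^{-i}q^{(i-n)/2}\leq(n+1)q^{-n/2}|A_\fp|.
\]
Moreover $r_{\fp,j}=0$ unless $\fp^j\mid2\fn$. This proves the second bound.
\end{proof}

\section{Vector valued modular forms}\label{s:3}

Let $G=\Mp_2(\R)^d$, and let $\Gamma\subset G$ be the inverse image of $\SL_2(\cO)$. Unipotent matrices, such as $n(b)=\mat1b01$, are always lifted along one-parameter subgroups. Let $S$ be the lift of $\mat0{-1}10$ given by $\sqrt{\tau_v}$ in each factor. By a theorem of Vaserstein, $\Gamma$ is generated by $S$, the $n(b)$ with $b\in\cO$, and the kernel $\{\pm1\}^d$ of the covering. The Weil representation on $\C[A]$ is given by
\[
\rho_A(n(b))\fe_\mu=e(-\tr bQ(\mu))\fe_\mu,\qquad
\rho_A(S)\fe_\mu=\frac{e(\sig(A)/8)}{\sqrt{|A|}}\sum_\nu e(\tr(\mu,\nu))\fe_\nu,
\]
and each factor $-1$ of the kernel acts by $(-1)^{\operatorname{rank}L}$. It is unitary with finite image. It is the pull-back of the tensor product of the local Weil representations of the groups $\cK_\fp$ on $\C[A_\fp]$, where $\cK_\fp$ is the metaplectic cover of $\SL_2(\cO_\fp)$. For these facts see \cite[Section 3.2]{Br2}, where $Q$ has the opposite sign.

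The space $S_{k,A}$ consists of the holomorphic $f\colon\H^d\to\C[A]$ which vanish at the cusps and satisfy $f(\gamma\tau)=\prod_v\phi_v(\tau_v)^{2k_v}\rho_A(\gamma)f(\tau)$ for $\gamma=(\gamma_v,\phi_v)_v\in\Gamma$. Taking $\gamma=S^2$ shows that $f$ has values in $W$. We have $w=(|A|\pm|A[2]|)/2$, so $w=0$ or $w\geq|A|/4$. Let $\chi$ be the character of $\Gamma$ on $W$.

\begin{lemma}\label{lem:char}
Let $\gamma\in\Gamma$ lie over a matrix of trace $t$.
\begin{enumerate}
\item If $4-t^2$ is totally positive, then $|\chi(\gamma)|\leq\vartheta|A|$.
\item Let $\gamma$ be unipotent, and let $\fb$ be generated by the entries of $\gamma-1$. Then $2|\chi(\gamma)|\leq\sqrt{|A||A[\fb]|}+\vartheta|A|$. If $\fb\subset2\fn$, then $\rho_A(\gamma)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Howe's argument \cite{Ho}. The operators $\fe_x\mapsto e(\tr(\nu,x))\fe_{x+\mu}$, indexed by the rows $(\mu\ \nu)\in A^2$, form a basis of $\operatorname{End}\C[A]$. One checks on the generators that conjugation by $\rho_A(\gamma)$ permutes them up to scalars of modulus one, by right multiplication of the index with $\gamma^{-1}$. Hence $|\tr\rho_A(\gamma)|^2$ is at most the order of the kernel of $\gamma-1$ on $A^2$.

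This kernel is killed by $\det(\gamma-1)=2-t$. If $t\neq2$ and all $|t_v|\leq2$, we get from \eqref{eq:tors}
\[
|\tr\rho_A(\gamma)|\leq|A[2-t]|\leq|A|\min\{1,4^d/N\}\leq\vartheta|A|.
\]
A unipotent $\gamma$ is conjugate in each $\cK_\fp$ to $n(b)$, where $b$ generates $\fb_\fp$. So the kernel has order $|A||A[\fb]|$, and $\gamma$ acts trivially if $\fb\subset2\fn$. Finally, $2|\chi(\gamma)|\leq|\tr\rho_A(\gamma)|+|\tr\rho_A(S^2\gamma)|$.
\end{proof}

\subsection{A test function}
Write $g\in\Mp_2(\R)$ as $n(x)a(y)\kappa_\theta$, where $gi=x+iy$ and $\kappa_\theta$ lies over $\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}$. The Haar measure is $y^{-2}dx\,dy$ times the probability measure in $\theta$. A function has weight $l$ if $f(g\kappa_\theta)=e^{il\theta}f(g)$. Let $\Omega$ be the Casimir operator, normalized by $\Omega y^s=s(1-s)y^s$.

For $g$ over $\mat abcd$ put $\alpha(g)=(a+d+i(b-c))/2$. This function has a continuous square root on $\Mp_2(\R)$ with value $1$ at the identity. If $r$ is the distance from $i$ to $gi$, then $|\alpha|^2=\cosh^2(r/2)$, so the radial measure is $2\pi\sinh r\,dr=4\pi\,d|\alpha|^2$.

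We say that $\varphi$ has \emph{type $l$} if $\varphi=\alpha^{-l}p(|\alpha|^2)$ with $p\in C_c^\infty([1,\infty))$. These are Selberg's point-pair invariants of weight $l$, and they are closed under convolution. The operator $f\mapsto\int\varphi(g')f(gg')\,dg'$ multiplies a function of weight $l$ with $\Omega f=s(1-s)f$ by
\begin{equation}\label{eq:selberg}
\hat\varphi(s)=\int_0^\infty\!\!\int_\R\varphi(n(x)a(y))\,y^{s-2}\,dx\,dy.
\end{equation}
This number is real if $p$ and $s(1-s)$ are real.

\begin{lemma}\label{lem:test}
For $k\in\frac12\Z$ there are functions $\varphi^+$ of type $k$ and $\varphi^-$ of type $k-2$ with the same transform \eqref{eq:selberg}. This transform is non-negative for real $s(1-s)$ and equals $1$ at $s=k/2$. The difference $\varphi=\varphi^+-\varphi^-$ satisfies:
\begin{enumerate}
\item $\varphi(1)=(k-1)/4\pi$;
\item $\int_\R\varphi(n(x)\delta)\,dx=0$ if $\delta$ lies over a diagonal matrix, and so all hyperbolic orbital integrals vanish;
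\item $\int_0^\infty\varphi(n(x))\,dx=1/2\pi i$;
\item $\big|\int\varphi(g^{-1}\gamma g)\,dg\big|=(4-t^2)^{-1/2}$ if $\gamma$ is elliptic of trace $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi$ of type $k-2$ with real $p$ and $\hat\xi(k/2)=1$, and let $\varphi^-=\xi*\xi$. Write $\varphi^-=-\alpha^{2-k}P'(|\alpha|^2)/4\pi$ with $P\in C_c^\infty([1,\infty))$. The function $\alpha^{k-2}$ is an eigenfunction of weight $k-2$ with $s=k/2$. Integrating $\varphi^-$ against it gives $P(1)=1$. Now define
\[
\varphi^+=\frac{\alpha^{-k}}{4\pi}\big((k-1)P(|\alpha|^2)-|\alpha|^2P'(|\alpha|^2)\big).
\]
Then (1) holds, and
\[
\varphi=\frac i{4\pi}\,\frac{\partial}{\partial\operatorname{Im}\alpha}\Big(\alpha^{1-k}P(|\alpha|^2)\Big).
\]
In (2), $\alpha$ runs through a full vertical line. In (3), $\alpha=1+ix/2$. In (4) we may take $\gamma=\kappa_\theta$, and then $\alpha(g^{-1}\gamma g)=\cos\theta+i\sin\theta\cosh r$. So all three follow from the fundamental theorem of calculus. The two transforms agree by (2) and \eqref{eq:selberg}.
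\end{proof}

\subsection{The dimension formula}
Until the end of Section \ref{s:4} we assume that all $k_v\geq3/2$. Consider the square integrable functions $f\colon G\to W$ with $f(\gamma g)=\rho_A(\gamma)f(g)$ for $\gamma\in\Gamma$. Let
\[
X_v=e^{-2i\theta_v}\big(-iy_v\partial_{x_v}+y_v\partial_{y_v}+\tfrac i2\partial_{\theta_v}\big),\qquad
\lambda_v=\Omega_v+\tfrac{k_v}2\big(\tfrac{k_v}2-1\big).
\]
The lowering operator $X_v$ has adjoint $X_v^*=-\bar X_v$. We have $\lambda_v=X_v^*X_v$ in weight $k_v$, and $\lambda_v=X_vX_v^*$ in weight $k_v-2$.

For a set $I$ of real places, let $k^I$ be obtained from $k$ by subtracting $2$ at the places in $I$. Let $H_I$ be the common kernel of all $\lambda_v$ in weight $k^I$. Then $H_\emptyset$ is the space of square integrable holomorphic forms. It equals $S_{k,A}$, because all $k_v>1$.

Represent the $h$ cusps as $\sigma\infty$ with $\sigma\in\SL_2(F)$. Let $\fa$ be generated by the first column of $\sigma$, and put $M=\fa^{-2}$. Then $\sigma n(b)\sigma^{-1}$ lies in $\Gamma$ exactly for $b\in M$, and its ideal $\fb$ in Lemma \ref{lem:char} is $bM^{-1}$. The function $a_\sigma(b)=\chi(\sigma n(b)\sigma^{-1})$ is periodic modulo $2\fn M$. It is invariant under the group $U$ of squares of units. For a set $J$ of real places put
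\[
\cD_{\sigma,J}(s)=\sum_{b\in(M\setminus0)/U}a_\sigma(b)\Nm(bM^{-1})^{-s}\prod_{v\in J}\sgn(b_v).
\]
By Hecke's theory this series is entire of finite order if $J\neq\emptyset$, and has at most a simple pole at $s=1$ if $J=\emptyset$. We write $\cD_\sigma$ when $J$ consists of all real places.

\begin{proposition}\label{prop:index}
If $d\geq2$, then
\[
\sum_I(-1)^{|I|}\dim H_I=2wV_F\prod_v(2k_v-2)+\Ell+\Par,
\]
where
\[
\Par=\frac{\sqrt D}{(2\pi i)^d}\sum_\sigma\cD_\sigma(1),\qquad
|\Ell|\leq\sum_\gamma\frac{|\chi(\gamma)|}{\sqrt{\Nm(4-t^2)}}.
\]
The last sum runs over the conjugacy classes of $\SL_2(\cO)$ whose trace $t$ makes $4-t^2$ totally positive.
\end{proposition}

\begin{proof}
In this proof $F$, $A$ and $k$ are fixed. Let $\varphi_v^\pm$ be the functions of Lemma \ref{lem:test} for $k_v$. Put $\varphi^I=\prod_{v\notin I}\varphi_v^+\prod_{v\in I}\varphi_v^-$ and $\varphi=\sum_I(-1)^{|I|}\varphi^I=\prod_v\varphi_v$. The operator defined by $\varphi^I$ has a kernel whose trace on the diagonal is
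\[
B_I(g)=\sum_{\gamma\in\PSL_2(\cO)}\chi(\gamma)\varphi^I(g^{-1}\gamma g).
\]
The summands do not depend on the lift of $\gamma$ to $\Gamma$, and $B_I$ is a function on $Y=\Gamma\backslash\H^d$.

Let $u=\log\Nm\operatorname{Im}(\sigma^{-1}\tau)$ be the height at the cusp $\sigma\infty$. Fix a smooth $\beta\colon\R\to[0,1]$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $T$, let $\beta_T$ be $\beta(u/T)$ near each cusp and $1$ elsewhere on $Y$. We compute in two ways the limit of
\begin{equation}\label{eq:trunc}
\int_Y\beta_T\sum_I(-1)^{|I|}B_I\qquad(T\to\infty).
\end{equation}

\emph{The spectral side.} We use the spectral decomposition in rank one, which holds for covering groups \cite{MW}. Our operators are of trace class on the discrete spectrum. Its complement is an integral of unitary principal series, realized by Eisenstein series. Accordingly $B_I=B_I^{\rm disc}+B_I^{\rm cont}$, and both parts are non-negative by Lemma \ref{lem:test}.

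If some $\lambda_v$ is non-zero on an irreducible discrete constituent, then $X_v$ identifies its weights $k_v$ and $k_v-2$, and its contributions cancel. If all $\lambda_v$ vanish, the transform is $1$. So the discrete part of \eqref{eq:trunc} tends to $\sum_I(-1)^{|I|}\dim H_I$.

On the continuous spectrum $\Omega_v\geq1/4$, hence $\lambda_v\geq1/16$. For an Eisenstein series $E$ of weight $k$ put $E_I=\prod_{v\in I}(\lambda_v^{-1/2}X_v)E$. Since the transforms agree, $B_I^{\rm cont}=\int|E_I|^2d\nu(E)$ for a positive measure $\nu$ independent of $I$. Let $X=\prod_vX_v$, and let $I_1$ be the set of all real places. The product rule gives the pointwise identity
\[
X\langle E,XE\rangle=(-1)^d\Big(\prod_v\lambda_v\Big)\sum_I(-1)^{|I|}|E_I|^2.
\]
After integration by parts on $\Gamma\backslash G$, the continuous part of \eqref{eq:trunc} is therefore at most $4^d\int_Y|X\beta_T|\,(B_\emptyset+B_{I_1})$ in absolute value. The function $|X\beta_T|=T^{-d}|\beta^{(d)}(u/T)|$ is supported on $T\leq u\leq2T$. There $B_I=O(e^u)$, since only $O(e^u)$ elements of $\Gamma$ move a point by a bounded distance. The volume element is a constant times $e^{-u}du$. So the continuous part is $O(T^{1-d})$ and tends to zero.

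\emph{The geometric side.} As $\varphi$ has compact support, only finitely many traces $t$ occur. Each $t\neq\pm2$ belongs to finitely many conjugacy classes. The identity gives the main term, by Lemma \ref{lem:test}(1) and Siegel's formula $\operatorname{vol}(Y)=2(2\pi)^d|\zeta_F(-1)|$.

Let $G_\gamma$ be the inverse image in $G$ of the centralizer of the matrix $\gamma$, and $\Gamma_\gamma=\Gamma\cap G_\gamma$. If $t^2-4$ is not a square in $F$, then $\Gamma_\gamma\backslash G_\gamma$ is compact. In the limit, the class contributes a multiple of a product of orbital integrals. This vanishes if $\gamma$ is hyperbolic at some place. The other such classes have finite centralizers and make up $\Ell$. The stated bound follows from Lemma \ref{lem:test}(4).

If $t^2-4$ is a non-zero square, then $\gamma$ fixes two cusps, with heights $u_1$ and $u_2$. The group $G_\gamma$ shifts $u_1$ and $u_2$ by opposite amounts. This shift maps $\Gamma_\gamma\backslash G_\gamma$ onto $\R$ with compact kernel. The support of $\varphi(g^{-1}\gamma g)$ is compact modulo $G_\gamma$. For $g$ in this support and large $T$, the orbit $G_\gamma g$ meets the region $\beta_T\neq1$ only near those two cusps. Thus
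\[
\int_{\Gamma_\gamma\backslash G_\gamma}\beta_T(xg)\,dx=\text{const}\cdot\Big(2T\int_0^\infty\beta-u_1(g)-u_2(g)\Big).
\]
The right hand side is a sum of functions of a single coordinate $g_v$, each invariant under $G_\gamma$. Since $d\geq2$, the integral of each of them against $\varphi(g^{-1}\gamma g)$ has a hyperbolic orbital integral as a factor. So these classes contribute nothing.

Each remaining element is unipotent up to sign and fixes exactly one cusp. After unfolding, the cusp $\sigma\infty$ contributes
\[
\sqrt D\Nm M\int_{U\backslash\R_{>0}^d}\beta\Big(\frac{\log\Nm y}T\Big)\sum_{b\in M\setminus0}a_\sigma(b)\varphi(n(b/y))\,\frac{dy}{\Nm y^2}.
\]
Here we used that the sum vanishes for small $\Nm y$, so that the truncation at the other cusps plays no role for large $T$. By Poisson summation and Lemma \ref{lem:test}(2), the sum stays bounded as $\Nm y\to\infty$. Hence the limit may be computed by replacing the cutoff by $\Nm y^{-s}$ and letting $s\to0^+$. For $s>0$ the expression becomes
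\[
\sqrt D\Nm M^{-s}\sum_{b\in(M\setminus0)/U}\frac{a_\sigma(b)}{\Nm(bM^{-1})^{1+s}}\prod_v\int_0^\infty\varphi_v\big(n(\sgn(b_v)x)\big)x^s\,dx.
\]
Write the last integral as $e_v(s)+\sgn(b_v)o_v(s)$. By Lemma \ref{lem:test}, $e_v(0)=0$ and $o_v(0)=1/2\pi i$. The sum equals $\sum_J\cD_{\sigma,J}(1+s)\prod_{v\in J}o_v(s)\prod_{v\notin J}e_v(s)$. Since $d\geq2$, only $J=I_1$ survives at $s=0$. This gives $\Par$.
\end{proof}

For $d=1$ we use the classical formula instead, see \cite[p.~100]{Sk1} or \cite[Section 4]{ES}. Let $\rho$ be a representation of $\Mp_2(\Z)$ with finite image, on which the centre acts as weight $k$ requires. Let $e(\kappa_j)$, with $0<\kappa_j\leq1$, be the eigenvalues of $\rho(n(1))$. Then
\begin{equation}\label{eq:dimQ}
\dim S_k(\rho)-\dim M_{2-k}(\bar\rho)=\frac{k-1}{12}\dim\rho+\sum_j\big(\tfrac12-\kappa_j\big)+\Ell,
\end{equation}
where $|\Ell|\leq|\tr\rho(S)|+|\tr\rho(Sn(1))|$.

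\section{Dimension estimates}\label{s:4}

We begin with the spaces $H_I$ for $I\neq\emptyset$. Over $\Q$, their description by invariants of Weil representations is due to Skoruppa \cite{Sk2}.

\begin{lemma}\label{lem:HI}
For all $d\geq1$ we have $\sum_{I\neq\emptyset}\dim H_I\leq2^dh\,\vartheta|A|$.
\end{lemma}

\begin{proof}
Let $0\neq f\in H_I$ and $v\in I$. Then $X_v^*f=0$, so that $\|X_vf\|^2=(2-k_v)\|f\|^2$. Hence $k_v$ is $2$ or $3/2$.

If the weight is integral, $f$ is thus invariant under the $v$-th factor of $G$. This factor and $\ker\rho_A$ generate a dense subgroup. So $f$ is a constant invariant vector, and $I$ contains all places. Invariant vectors are supported on the isotropic elements of $A$, whose number is $\prod_\fp r_{\fp,0}\leq\vartheta|A|$.

For half-integral weight we use Waldspurger's description of the genuine discrete spectrum of $\Mp_2$ over $F$ (\cite{Wa}; see also \cite{GPS} and \cite[Section 1]{GI}). That spectrum is the sum of the spaces spanned by the theta series of the forms $ax^2$, for $a\in F^\times/F^{\times2}$, and of representations attached to cusp forms on $\mathrm{PGL}_2$. No local component of the latter is an even Weil representation. At $v$, our $f$ generates the even Weil representation of highest weight $-1/2$. So $f$ is a sum of theta series.

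On theta series all $\Omega_v$ equal $3/16$, which forces all $k_v=3/2$. In the Weil representation of $ax^2$ at $v$, the weight $3/2$ occurs only if $a_v>0$, the weight $-1/2$ only if $a_v<0$, and each at most once. Consequently
\[
\sum_{I\neq\emptyset}\dim H_I\leq\sum_{a\in F^\times/F^{\times2}}\prod_\fp m_\fp(a).
\]
Here $m_\fp(a)$ is the dimension of the space of Schwartz functions $\Phi\colon F_\fp\to\C[A_\fp]$ fixed by $\cK_\fp$, which acts by the tensor product of the Weil representations of $ax^2$ and $A_\fp$. For $i=0,1$ let $m_\fp^i$ be the maximum of $m_\fp(a)$ over all $a$ of valuation $\equiv i\pmod2$. At most $2^dh$ square classes have prescribed parities of all their valuations. So the sum is at most $2^dh\prod_\fp(m_\fp^0+m_\fp^1)$. By Lemma \ref{lem:div} it remains to show
\begin{equation}\label{eq:local}
m_\fp^0+m_\fp^1\leq\sum_{j\geq0}r_{\fp,j}.
\end{equation}

Let $\Lambda=\{x:ax^2\in\fd_\fp^{-1}\}$. By invariance under the $n(b)$, the vector $\Phi(x)$ is supported on $\{\mu:Q(\mu)=-ax^2\}$. By invariance under the diagonal matrices, $\Phi(x)$ determines $\Phi$ on $x\cO_\fp^\times$. So the restrictions of the $\Phi$ to $F_\fp\setminus\Lambda$ form a space of dimension at most $\sum r_{\fp,j}$, summed over the $j>0$ with the parity of the valuation of $a\fd$.

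Now let $\Phi$ be supported on $\Lambda$. The span of its values is stable under $\cK_\fp$. It is fixed pointwise by the $n(b)$, hence also by their lower triangular conjugates. Therefore these conjugates fix each coordinate of $\Phi$. This means that the Fourier transform of $\Phi$ is supported on $\Lambda$ as well. Thus $\Phi$ is periodic under $\Lambda^*=\{y:2ay\Lambda\subset\fd_\fp^{-1}\}\supset\Lambda$. If $\Phi\neq0$, it follows that $\Lambda^*=\Lambda$ and that $\Phi$ is constant on $\Lambda$. This gives at most $r_{\fp,0}$ further dimensions. As $\Lambda^*=\Lambda$ is possible for only one parity of the valuation of $a$, we obtain \eqref{eq:local}.
\end{proof}

In the next three lemmas $d\geq2$. We fix $0<\eta\leq1$ and put $Z=\zeta_F(1+\eta)$. The letter $c$ denotes absolute constants, and the constants implied in $\ll$ depend only on $\eta$. We use the Phragm\'en--Lindel\"of theorem \cite[Theorem 2]{Ra} in the following form. Let $f$ be entire of finite order, with $|f(s)|\leq B$ for $\operatorname{Re}s=1+\eta$ and $|f(s)|\leq BB'|s+2|^{2d}$ for $\operatorname{Re}s=-1$, where $B'\geq1$. Then
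\begin{equation}\label{eq:PL}
|f(1)|\leq B\,(9^dB')^{\eta/2}.
\end{equation}

\begin{lemma}\label{lem:par}
We have $|\Par|\leq\vartheta|A|\,\pi^{-d}\sqrt D\,hZ\,(DN)^{c\eta}$.
\end{lemma}

\begin{proof}
For each cusp, an ideal is of the form $bM^{-1}$ for at most $2^d$ classes $b$ modulo $U$. Lemmas \ref{lem:char} and \ref{lem:div} therefore give $|\cD_\sigma(s)|\leq2^d\vartheta|A|Z$ for $\operatorname{Re}s=1+\eta$.

Let $M^*=\fd^{-1}M^{-1}$. We have $a_\sigma(b)=\sum_m\hat a(m)e(\tr mb)$, where $m$ runs through $(2\fn)^{-1}M^*/M^*$. The $\hat a(m)$ are multiplicities of characters, so $0\leq\hat a(m)\leq|A|$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, Hecke's functional equation reads
\[
\cD_\sigma(s)=\frac{i^d\Nm M^{s-1}}{\sqrt D}\Big(\frac{\Gamma_\R(2-s)}{\Gamma_\R(1+s)}\Big)^d\sum_m\frac{\hat a(m)\sgn\Nm m}{|\Nm m|^{1-s}}\qquad(\operatorname{Re}s<0),
\]
where now $m$ runs through the non-zero elements of $(2\fn)^{-1}M^*$ modulo $U$. For $\operatorname{Re}s=-1$ the sum is at most $2^d\zeta_F(2)|A|(2^dDN\Nm M)^2$. So $|\cD_\sigma(s)|\leq c^d|A|(DN)^2|s+2|^{2d}$ on that line. Now apply \eqref{eq:PL}, using $\vartheta\geq N^{-1/2}$ and $D\geq2^d$, and sum over the $h$ cusps.
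\end{proof}

\begin{lemma}\label{lem:ell}
We have $|\Ell|\ll\vartheta|A|\,\pi^{-d}D^{1/2+c\eta}Z^3$.
\end{lemma}

\begin{proof}
The traces in question are $t=\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity generating a CM extension $K/F$. The number $w_K$ of roots of unity in a field of degree $2d$ is at most $8d^2$. So there are $O(d^4)$ traces. Fix one of them, and write $(4-t^2)=\ff_0^2\fd_{K/F}$, where $\fd_{K/F}$ is the relative discriminant. This ideal has norm at most $4^d$.

The $\GL_2(\cO)$-classes of trace $t$ correspond to the classes of $\cO[\zeta]$-lattices in $K$ which are free over $\cO$. Each splits into at most $2^d$ classes under $\SL_2(\cO)$. Such a lattice is an invertible ideal of an order $\cO_\ff=\cO+\ff\cO_K$ with $\ff\mid\ff_0$. The norm maps $\Pic\cO_\ff$ onto the class group of $F$, because $K/F$ ramifies at infinity. So the number of free classes for $\cO_\ff$ is
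\[
\frac{|\Pic\cO_\ff|}h\leq\frac{h_K}h\Nm\ff\prod_{\fp\mid\ff}(1+q^{-1}).
\]
The class number formula gives $h_K/h\leq2w_K(2\pi)^{-d}\sqrt{D\Nm\fd_{K/F}}\,L(1,\chi_{K/F})$. By Lemma \ref{lem:char}, the trace $t$ thus contributes at most
\[
2w_K\,\vartheta|A|\,\pi^{-d}\sqrt D\,L(1,\chi_{K/F})\prod_{\fp\mid\ff_0}(1-q^{-1})^{-2}.
\]
The functional equation and \eqref{eq:PL} give $L(1,\chi_{K/F})\leq D^{c\eta}Z$. Since $(1-q^{-1})^{-1}\leq q^\eta(1-q^{-1-\eta})^{-1}$, the product is at most $4^{d\eta}Z^2$. Finally, $d^6\ll D^\eta$.
\end{proof}

To compare these bounds with $V_F$ in large degree, we need numerical information on $F$.

\begin{lemma}\label{lem:field}
If $\eta$ is smaller than an absolute constant, then
\[
h\ll4.18^{-d}D^{(1+\eta)/2}Z,\qquad D\gg60^dZ^3,\qquad D\,\zeta_F(2)^2\gg45^dZ^{17/4}.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{Reg}$ be the regulator of $F$. For $s>1$, Hecke's integral representation gives the Brauer--Siegel inequality
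\[
2^{d-1}h\,\mathrm{Reg}\leq s(s-1)D^{s/2}\Gamma_\R(s)^d\zeta_F(s),
\]
see \cite[Chapter XVI]{La}. Friedman \cite[p.~620]{Fri} proved $\mathrm{Reg}\geq0.0062\,e^{0.738d}$ for totally real fields. As $\Gamma_\R(1+\eta)\leq1$ and $2e^{0.738}>4.18$, the first bound follows.

For the others we use the unconditional Odlyzko--Poitou inequality \cite{Po,Od}. Let $f\geq0$ be even and smooth, with $f(0)=1$ and non-negative Fourier transform, and let $f$ and $f'$ decay exponentially. With Euler's constant $\gamma_0$, the inequality states that
\begin{align*}
\log D\geq{}&d\Big(\log(4\pi e^{1+\gamma_0})-\int_0^\infty(1-f(x))\Big(\frac1{\sinh x}+\frac1{2\cosh^2(x/2)}\Big)dx\Big)\\
&-4\int_0^\infty f(x)\,dx+4\sum_\fp\sum_{m\geq1}\frac{\log q}{1+q^m}f(m\log q).
\end{align*}
Take $f(x)=1/\cosh(\eta x)\geq e^{-\eta|x|}$. Since $4\pi e^{1+\gamma_0}>60.8$, we get for small $\eta$
\[
\log D\geq d\log60-\frac{2\pi}\eta+\sum_\fp t_\eta(q),\qquad t_\eta(q)=4\log q\sum_{m\geq1}\frac{q^{-m\eta}}{1+q^m}.
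\]
On the other hand, $\log Z=\sum_\fp z_\eta(q)$ with $z_\eta(q)=-\log(1-q^{-1-\eta})\leq q^{-\eta}/(q-1)$.

For $q\geq5$ we have $\log q\geq\frac{17}{16}\frac{q+1}{q-1}$, so the term $m=1$ already gives $t_\eta(q)\geq\frac{17}4z_\eta(q)$. For the remaining $q$ we have
\begin{gather*}
t_0(4)>1.54>\tfrac{17}4z_0(4),\qquad t_0(3)>1.77>\tfrac{17}4z_0(3),\\
t_0(2)>2.11>\max\big\{3z_0(2),\ \tfrac{17}4z_0(2)-3\log\tfrac43\big\},
\end{gather*}
and these inequalities persist for small $\eta$. The second bound follows. There are at most $d$ primes of norm $2$, and each contributes a factor $4/3$ to $\zeta_F(2)$. Since $60\cdot\frac34=45$, the third bound follows too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\geq2$. We insert Lemmas \ref{lem:HI}--\ref{lem:ell} and the bound for $h$ into Proposition \ref{prop:index}, and divide by $|A|V_F$. We have $8\pi/4.18<6.02$, while $8\pi$ and $16\pi^2/4.18$ are less than $38$. Hence
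\begin{equation}\label{eq:R}
|R_{k,A}|\ll\vartheta\,(DN)^{c\eta}\Big(\frac{6.02^dZ^2}{\sqrt D\,\zeta_F(2)}+\frac{38^dZ^3}{D\,\zeta_F(2)}\Big).
\end{equation}
Together with $Z\leq\zeta(1+\eta)^d$ and \eqref{eq:theta}, this gives the second estimate of the theorem.

For the first estimate, choose an absolute $B$ with $C_{1/4}^d\leq D^{B/4}$. If $N\geq D^B$, the second estimate gives $|R_{k,A}|\leq D^{-1/4}$. If $N<D^B$, a small absolute choice of $\eta$ makes $(DN)^{c\eta}\leq D^{0.002}$. By Lemma \ref{lem:field} and $45^{0.473}>6.02$,
\[
6.02^dZ^2\ll\big(D\zeta_F(2)^2\big)^{0.473}.
\]
The geometric mean of the last two bounds of that lemma gives $D\zeta_F(2)\gg51^dZ^{29/8}$. As $51^{0.95}>38$, we get $38^dZ^3\ll(D\zeta_F(2))^{0.95}$. So the bracket in \eqref{eq:R} is $\ll D^{-0.027}$, and $|R_{k,A}|\ll D^{-0.025}$.

For $d=1$ we apply \eqref{eq:dimQ} to $W$. The elliptic term is $O(\vartheta|A|)$ by Lemma \ref{lem:char}. So is $\dim M_{2-k}$, by Lemma \ref{lem:HI}, since modular forms of weight $0$ and $1/2$ are square integrable. Let $\mathbb B$ be the odd periodic function equal to $x-\frac12$ on $(0,1)$. For either parity,
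\begin{equation}\label{eq:cuspQ}
\sum_j\big(\tfrac12-\kappa_j\big)=\tfrac12\sum_{\mu\in A}\mathbb B(Q(\mu))-\tfrac14|\{\mu\in A:Q(\mu)=0\}|+O(|A[2]|).
\end{equation}
By \cite[Lemmas 4.3 and 4.4]{BEF} and \eqref{eq:tors}, all three terms are $O_\eps(|A|N^{\eps-1/2})$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $A=(\Z/p^2\Z,x^2/p^2)$ with a prime $p\equiv1\pmod4$, and let $k\geq4$ be even. As $-1$ is a square modulo $p^2$, the expression \eqref{eq:cuspQ} equals $-p/4+O(1)$. So $|R_{k,A}|$ has the exact order $N^{-1/2}$ as $p\to\infty$.
\end{remark}

\begin{corollary}\label{cor:asy}
For every $\delta>0$ there is a finite set of triples $(F,k,\fn)$ outside of which all $A$ with $w>0$ satisfy
\[
\Big|\frac{\dim S_{k,A}}{2wV_F\prod_v(2k_v-2)}-1\Big|<\delta.
\]
Moreover, $V_F\gg D^{2/5}$ with an absolute constant.
\end{corollary}

\begin{proof}
Since $w\geq|A|/4$, an exception has $2|R_{k,A}|\geq\delta\prod_v(2k_v-2)$, and each factor of the product is at least $1$. The first estimate of Theorem \ref{thm:main} bounds $D$ and $k$, which leaves finitely many fields by Hermite's theorem. The second estimate then bounds $N$. The last assertion follows from $D\gg60^d$ and $8\pi^2<60^{1.1}$.
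\end{proof}

\section{Simple finite quadratic modules}\label{s:5}

For fixed $F$ and $\fn$ there can still be infinitely many $A$. We treat them by a variant of the classical fact that high tensor powers approach a multiple of the regular representation.

\begin{lemma}\label{lem:tensor}
Let $\rho_1,\dots,\rho_r$ be representations of a finite group $H$. Consider a sequence of representations $\rho=\bigotimes_i\rho_i^{\otimes n_i}$ in which each $n_i$ is constant, or tends to infinity within one class modulo $|H|$. Let $H_0$ be the group of elements which act as scalars in all $\rho_i$ with $n_i\to\infty$, and let $\pi$ be irreducible. Then either $\Hom_{H_0}(\pi,\rho)=0$ for all members of the sequence, or $\dim\Hom_H(\pi,\rho)/\dim\rho$ has a positive limit.
\end{lemma}

\begin{proof}
The function $\tr\rho/\dim\rho$ tends to $0$ outside $H_0$, and on $H_0$ it is the same for all members. So $\dim\Hom_{H_0}(\pi,\rho)/\dim\rho$ is constant, and the limit is this constant divided by $[H:H_0]$.
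\end{proof}

Every sequence of such tensor products has a subsequence to which the lemma applies.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Corollary \ref{cor:asy} with $\delta=1/2$, we may fix $F$, $k$ and $\fn$. For $\fp\mid2\fn$, the lattice $L_\fp$ is an orthogonal sum of lattices of rank at most $2$, see \cite[\S91C]{OM}. Their discriminant modules are killed by $\fn$, so they lie in finitely many isometry classes. Hence $\rho_A=\bigotimes_i\rho_i^{\otimes n_i}$ for a fixed list of representations $\rho_i$ of a fixed finite quotient $H$ of $\prod_{\fp\mid2\fn}\cK_\fp$.

By Lemma \ref{lem:tensor}, there is no sequence of modules $A$ along which the multiplicity of an irreducible $\pi$ in $\rho_A$ is positive and $o(|A|)$. So all positive multiplicities are at least $c_1|A|$, for some $c_1>0$. If $S_{k,A}\neq0$, some constituent of $\rho_A$ has a non-zero cusp form of weight $k$. Then $\dim S_{k,A}\geq c_1|A|$. The last assertion of the theorem follows from $V_F\gg D^{2/5}$.
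\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}\textup{(1)}]
For $k\geq3/2$, finiteness follows from Corollary \ref{cor:asy}. Let $A=(\Z/3^n\Z,x^2/3^n)$ and $f\in S_{1,A}$. Each component $f_\mu$ is a cusp form for $\Gamma(3^n)$. So $f_\mu(3^n\tau)$ is a linear combination of forms $g(3^j\tau)$, with newforms $g$ of weight $1$ and $3$-power level.

By \cite{DS}, such a $g$ belongs to an odd irreducible Artin representation unramified outside $3$. Its projective image is dihedral, $A_4$, $S_4$ or $A_5$. In the last three cases it contains a four-group, so the image contains two anticommuting matrices. These have no common eigenvector in characteristic $3$. The reduction modulo a prime over $3$ is then irreducible. But by a theorem of Serre \cite[p.~710]{Se}, every odd representation $\operatorname{Gal}(\bar\Q/\Q)\to\GL_2(\bar{\mathbb F}_3)$ unramified outside $3$ is reducible.

So the representation is induced from a quadratic field unramified outside $3$, that is, from $\Q(\sqrt{-3})$. Thus all exponents in the Fourier expansion of $f_\mu$ have the form $3^jm$ with $j\in\Z$ and $m\equiv1\pmod3$. The exponents also lie in $\Z-\mu^2/3^n$. If $Q(\mu)\neq0$, this forces $m\equiv-1\pmod3$, and so $f_\mu=0$.

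Hence $n(1)$ acts trivially on the span of the values of $f$. This span is stable under $\Mp_2(\Z)$, which is generated by the conjugates of $n(1)$. So the components of $f$ have level one and weight $1$, and $f=0$.
\end{proof}

For odd $n$ these modules have signature $2$, so they satisfy the congruence required in \eqref{eq:bef}.

\begin{proof}[Proof of Theorem \ref{thm:Q}\textup{(2)}]
For a prime $p$ let $G_p=\PSL_2(\mathbb F_p)$. The cusp forms for $W\otimes\C[G_p]$ are the $W$-valued cusp forms for the inverse image of $\Gamma(p)$. Let $e(\kappa_j')$, with $0<\kappa'_j\leq1$, be the eigenvalues of $n(p)$ on $W$. The elliptic traces vanish, so for $k>2$ formula \eqref{eq:dimQ} gives
\begin{equation}\label{eq:Gp}
\dim S_k(W\otimes\C[G_p])=|G_p|\sum_{j=1}^w\Big(\frac{k-1}{12}+\frac{1/2-\kappa_j'}p\Big).
\end{equation}
This is positive if $k>4$ and $w>0$.

Suppose there are infinitely many $k$-simple modules for some $k>4$. Their levels are bounded by Corollary \ref{cor:asy}. So they are orthogonal sums of copies of finitely many non-zero modules $A_i$ of prime power order. Apply Lemma \ref{lem:tensor} to a subsequence, with $H$ the image of $\Gamma$ in $\prod_i\GL(\C[A_i])$. Some $n_i$ tends to infinity; let $p$ divide $|A_i|$. By the proof of Lemma \ref{lem:char}, an element which is scalar on $\C[A_i]$ acts trivially on $A_i^2$, so it is $\equiv1\pmod p$. Thus $G_p$ is a quotient of $H/H_0$. Every constituent $\pi$ of $W\otimes\C[G_p]$ therefore has $\Hom_{H_0}(\pi,\rho_A)\neq0$. Far out in the sequence, all these $\pi$ occur in $\rho_A$. By \eqref{eq:Gp} one of them has a cusp form of weight $k$, a contradiction.

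Conversely, for the following modules $A_0$ the space $W$ consists of the even functions, and \eqref{eq:Gp} vanishes for $p=2$.
\[
\begin{array}{c|cccc}
k&5/2&3&7/2&4\\\hline
A_0&(\Z/4\Z,-x^2/8)&(\Z/3\Z,-x^2/3)&(\Z/4\Z,x^2/8)&0\\
\kappa_j'&1,\,1,\,1/4&1,\,2/3&1,\,1,\,3/4&1
\end{array}
\]
Multiplication by a non-zero form of weight $2$ for $\Gamma(2)$ shows that the last two also have no such cusp forms in weight $3/2$ and $2$, respectively. The Weil representation of $A_1=((\Z/2\Z)^2,xy/2)$ factors through $G_2$. Hence $A_0\oplus A_1^{\oplus n}$ is $k$-simple for all $n$. The case $k=1$ is covered by part (1).
\end{proof}

\section{Simple lattices}\label{s:6}

Let $L$ be an even lattice of signature \eqref{eq:sig} with $n\geq1$, and let $k$ be the parallel weight $1+n/2$. The following result contains Theorem \ref{thm:lat}.

\begin{theorem}
As $(F,L)$ runs through the isomorphism classes of all such pairs, with $F$ and $n$ both varying, $\dim S_{k,A}$ tends to infinity, and
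\[
\dim S_{k,A}\sim2\,|A/\{\pm1\}|\;|\zeta_F(-1)|\,(n/4)^d.
\]
\end{theorem}

\begin{proof}
The signature of $\tr Q$ is $4-d(n+2)=4-2\sum_vk_v$. So $W$ consists of the even functions, and $w=|A/\{\pm1\}|$. The right hand side is $\gg ND^{2/5}n^d$. In view of Corollary \ref{cor:asy}, it suffices to show that there are only finitely many $L$ with given $F$, $n$ and $\fn$.

Such an $L$ is unimodular at all primes not dividing $2\fd\fn$. This leaves finitely many possibilities for the discriminant and the Hasse invariants of $L\otimes F$, hence finitely many quadratic spaces. At the remaining primes the Jordan components of $L$ have bounded scale. So there are finitely many genera, and each contains finitely many classes \cite[\S103]{OM}.
\end{proof}

\subsection{Applications to Borcherds products}
In \cite{Br2}, an integral linear combination of special divisors on the Shimura variety of $L$ is encoded by a harmonic Whittaker form $f$. Bruinier constructs a meromorphic modular form with this divisor when the cusp form $\xi(f)\in S_{k,A}$ vanishes. The theorem above gives the asymptotic size of this obstruction space. In particular, for any given bound, its dimension stays below that bound for only finitely many lattices over all totally real fields together.

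\end{document}
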